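\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{fullpage,amsmath,amsthm,amssymb,mathptmx}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{ass}{Assumption}[section]
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ttu}{\mathtt u}
\newcommand{\ttd}{\mathtt d}
\newcommand{\tail}{\mathcal{T}}
\newcommand{\ind}{\mathbf{1}}

\title{\bf Persistent random walks: an elementary proof of the criterion for recurrence \emph{versus} transience}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\noindent\rule{\linewidth}{.5pt}

\medskip
\noindent
{\small {\bf Abstract}\; C\'enac, de Loynes, Le Ny and Offret determined the type of a walk on $\mathbb Z$ whose probability of turning back is a function of the direction and the age of its current run. When rises and descents both have infinite mean, their criterion involves two series, and their proof reduces it to theorems of Erickson and Kesten through an auxiliary randomized walk. We give a short direct proof of the whole statement, which uses neither theorem. If the relevant series diverges, a last-exit decomposition shows that single rises infinitely often outweigh all the earlier descents. If it converges, each long rise is covered by its own block of descents, and the ordinary strong law of large numbers, applied to the sizes of the blocks, shows that there are enough descents to do so.}

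\medskip
\noindent
{\small {\bf Key words}\; Persistent random walk . Variable length Markov chain . Recurrence . Transience . Undefined drift . Renewal function}

\medskip
\noindent
{\small {\bf Mathematics Subject Classification}\; 60G50 . 60F15 . 60K05}

\noindent\rule{\linewidth}{.5pt}

\tableofcontents

\section{Introduction}

A walk with steps $X_k\in\{-1,1\}$ and positions
\begin{equation}
S_0:=0\quad\mbox{and}\quad S_t:=X_1+\cdots+X_t,\quad t\geq 1,
\end{equation}
is called \emph{persistent} when the law of each step depends on the preceding ones. This note concerns the model studied by C\'enac, de Loynes, Le Ny and Offret in \cite{CDLO}, where the walker remembers how long ago it last turned. Our purpose is to give an elementary and self-contained proof of their main theorem.

\subsection{The double comb and its persistent random walk}

Write $\ttu$ for a step $+1$ and $\ttd$ for a step $-1$. The parameters are numbers $\alpha_n^\ell\in[0,1]$, for $\ell\in\{\ttu,\ttd\}$ and $1\leq n\leq\infty$. Given a left-infinite past which ends with exactly $n$ letters $\ell$, the next letter differs from $\ell$ with probability $\alpha_n^\ell$. For finite $n$ this reads
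\begin{equation}\label{trans}
\PP(X_{t+1}=\ttd\mid \cdots X_{t-1}X_t=\cdots\ttd\ttu^n)=\alpha_n^\ttu
\quad\mbox{and}\quad
\PP(X_{t+1}=\ttu\mid \cdots X_{t-1}X_t=\cdots\ttu\ttd^n)=\alpha_n^\ttd.
\end{equation}
The steps thus form a Variable Length Markov Chain, whose context tree is known as the double infinite comb. See \cite{CCPP} for a survey.

\subsection{Overview of the results}

The path of $S$ is an alternation of descents and rises. The delicate case is the one in which the lengths of both have infinite mean. It is settled by \cite[Theorem 3.2]{CDLO} in terms of two series $J_{\ttu\mid\ttd}$ and $J_{\ttd\mid\ttu}$, and Theorem \ref{main} below contains every assertion of that theorem.

Let $R_n$ and $D_n$ be the total lengths of the first $n$ rises and of the first $n$ descents. Within a factor two, $J_{\ttu\mid\ttd}$ is \emph{the mean number of descents needed to undo one rise}. We use this interpretation twice.
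\begin{enumerate}
\item[1)] If that mean is infinite, then for every $c>0$ the events ``the $n$th rise is longer than $cD_n$'' have non-summable probabilities. A last-exit decomposition gives $\limsup R_n/D_n=\infty$.
\item[2)] If it is finite, we cut the sequence of descents into consecutive blocks, each just large enough to undo one long rise. The sizes of the blocks are independent, identically distributed (\emph{i.i.d.}) and integrable. The Strong Law of Large Numbers (SLLN) gives $R_n/D_n\to0$.
\end{enumerate}
The theorem follows at once. Beyond basic integration, the only results we take for granted are the SLLN for \emph{i.i.d.}\ non-negative variables (the averages converge almost surely to the mean, finite or not) and the strong Markov property of a random walk.

\subsection{Related results}

The model extends the one-dimensional directionally reinforced walks of \cite{MMW}. Its law of large numbers for integrable runs is in \cite{CHV}, and higher dimensions are treated in \cite{CDOR}.

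The proof in \cite{CDLO} passes from $S$ to a skeleton random walk, and then to a second walk in which a coin decides between a rise and a descent. The type of this last walk is given by Erickson's test \cite[Theorem 2]{Erickson}. Returning to $S$ takes a lemma showing that the two auxiliary walks have the same type, together with Kesten's theorem on big jumps \cite[Theorem 5]{Kesten}, zero-one laws and the trichotomy between oscillation and drift to $\pm\infty$. None of these steps is used here.

The closest earlier work is the comparison between the positive and the negative jumps of a classical random walk, due to Kesten \cite{Kesten}, Erickson \cite[Lemma 4]{Erickson} and Pruitt \cite[Lemma 8.1]{Pruitt}. Other proofs and extensions are given by Tanny \cite{Tanny} and by Chow and Zhang \cite{CZ}, and Alsmeyer and Buckmann \cite[Lemma 8.1]{AB} state Erickson's lemma for \emph{i.i.d.}\ pairs. The \emph{statements} of Lemmas \ref{div} and \ref{conv} are versions of those results and are not new. Quoting that literature would shorten \cite{CDLO}, but would leave all the difficulty in the references. What we contribute is a proof of each lemma in a few lines. To our knowledge the block argument has not been used for this purpose, although we have not made a line-by-line comparison with all of those papers.

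The other ingredients are classical. Lemma \ref{wald} is Erickson's estimate \cite[Lemma 1]{Erickson}, with its usual proof by Wald's identity. The proof of Lemma \ref{div} is modelled on the last-exit proof that a state with infinite Green function is recurrent. Counting the descents needed to undo a rise is akin to the branching description of a busy period in a queue \cite{Kendall}. The null drift case of Proposition \ref{drift} uses the range argument of Kesten, Spitzer and Whitman \cite[Section 4]{Spitzer}.

\subsection{Outline of the article}

Section \ref{settings} fixes the hypothesis and the notation. Section \ref{rt} begins with two preliminary lemmas. It then deals with a well-defined drift, a case included only to make the classification complete, and ends with the main theorem and its proof.

\section{Settings and assumptions}\label{settings}

\subsection{Renewal hypothesis}

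We work under the same hypothesis as \cite{CDLO}.

\begin{ass}[every run ends]
For all $\ell\in\{\ttu,\ttd\}$ and $r\geq1$,
\begin{equation}
\alpha_\infty^\ell>0\quad\mbox{and}\quad\prod_{k=r}^\infty(1-\alpha_k^\ell)=0.
\end{equation}
\end{ass}

Whatever its initial past, the walk then turns infinitely often almost surely. A finite shift in time and space changes neither its type nor the upper and lower limits of $S_t/t$. As in \cite{CDLO}, we may therefore put the origin at a turn from $\ttu$ to $\ttd$, so that $S$ begins with a descent.

\subsection{Persistence times and their sums}

Let $\tau_1^\ttd,\tau_1^\ttu,\tau_2^\ttd,\tau_2^\ttu,\ldots$ be the lengths of the successive runs. By \eqref{trans}, the probability that the first runs have prescribed lengths is a product with one factor for each run. Hence $(\tau_n^\ttd)$ and $(\tau_n^\ttu)$ are two independent \emph{i.i.d.}\ sequences of positive integers. We denote their tails and truncated means by
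\begin{equation}
\tail_\ell(n):=\PP(\tau_1^\ell\geq n)=\prod_{k=1}^{n-1}(1-\alpha_k^\ell)
\quad\mbox{and}\quad
\Theta_\ell(x):=\E[\tau_1^\ell\wedge x],\quad 0<x\leq\infty.
\end{equation}
In particular $\Theta_\ell(n)=\tail_\ell(1)+\cdots+\tail_\ell(n)$ for integers $n\geq1$. For $n\geq0$, put
\begin{equation}
R_n:=\sum_{k=1}^n\tau_k^\ttu,\qquad D_n:=\sum_{k=1}^n\tau_k^\ttd\qquad\mbox{and}\qquad T_n:=R_n+D_n.
\end{equation}
The $n$th rise ends at time $T_n$ and at height $S_{T_n}=R_n-D_n$.

For distinct letters $\ell_1$ and $\ell_2$, the two series introduced in \cite{CDLO} are
\begin{equation}\label{defJ}
J_{\ell_1\mid\ell_2}:=\sum_{n=1}^\infty\frac{n\,\PP(\tau_1^{\ell_1}=n)}{\Theta_{\ell_2}(n)}
=\E\left[\frac{\tau_1^{\ell_1}}{\Theta_{\ell_2}(\tau_1^{\ell_1})}\right]
\end{equation}
and
\begin{equation}\label{defK}
K_{\ell_1\mid\ell_2}:=\sum_{n=1}^\infty\left(1-\frac{n\tail_{\ell_2}(n)}{\Theta_{\ell_2}(n)}\right)\frac{\tail_{\ell_1}(n)}{\Theta_{\ell_2}(n)}.
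\end{equation}

\section{Recurrence and transience}\label{rt}

We call $S$ \emph{recurrent} if almost surely it visits every integer infinitely often, and \emph{transient to} $\pm\infty$ if $S_t\to\pm\infty$ almost surely. Since its steps are $\pm1$, it is recurrent as soon as it is almost surely unbounded both above and below.

It will be enough to study upper limits. Indeed, the process
\begin{equation}\label{reflect}
S'_t:=S_{\tau_1^\ttd}-S_{\tau_1^\ttd+t},\quad t\geq0,
\end{equation}
is a persistent random walk beginning with a descent, in which the parameters of $\ttu$ and $\ttd$ are exchanged. It satisfies $\limsup S'_t/t=-\liminf S_t/t$, and it is unbounded above exactly when $S$ is unbounded below. We refer to this as \emph{reflection}.

\subsection{Equivalent criteria and renewal estimate}

\begin{lem}[upper speed]\label{speed}
Let $\rho:=\limsup_n R_n/D_n\in[0,\infty]$. Then
\begin{equation}
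\limsup_{t\to\infty}\frac{S_t}{t}=\frac{\rho-1}{\rho+1},
\end{equation}
where the right-hand side is read as $1$ when $\rho=\infty$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{speed}]
Since $|S_t|\leq t$, the ratio $S_t/t$ is non-increasing along a descent and non-decreasing along a rise. For $n\geq1$, its maximum on $[T_n,T_{n+1}]$ is thus reached at an endpoint. It remains to note that $S_{T_n}/T_n=(R_n/D_n-1)/(R_n/D_n+1)$.
\end{proof}

For a real $x\geq0$, consider the number of descents needed to undo a height $x$, and its mean:
\begin{equation}\label{defH}
N(x):=\min\{n\geq0: D_n\geq x\}\quad\mbox{and}\quad H(x):=\E[N(x)]=\sum_{n=0}^\infty\PP(D_n<x).
\end{equation}
Note that $N(0)=0$ and $N(x)\leq\lceil x\rceil$.

\begin{lem}[meaning of the series]\label{wald}
For all $x>0$,
\begin{equation}\label{erickson}
x\leq H(x)\,\Theta_\ttd(x)\leq 2x.
\end{equation}
Consequently, for any $a>0$, the series $J_{\ttu\mid\ttd}$ is finite if and only if $\E[H(a\tau_1^\ttu)]$ is finite.
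\end{lem}

\begin{proof}[Proof of Lemma \ref{wald}]
We have
\begin{equation*}
x\leq\sum_{k=1}^{N(x)}(\tau_k^\ttd\wedge x)\leq 2x.
\end{equation*}
For the lower bound, either one term equals $x$ or the sum equals $D_{N(x)}$. For the upper bound, the last term is at most $x$ and the others add up to less than $x$. The event $\{k\leq N(x)\}=\{D_{k-1}<x\}$ is independent of $\tau_k^\ttd$, so the sum has mean $H(x)\Theta_\ttd(x)$. This proves \eqref{erickson}. The last assertion follows from \eqref{defJ}, because $\Theta_\ttd(ax)/\Theta_\ttd(x)$ always lies between $1$ and $a$.
\end{proof}

\subsection{Well-defined drift case}

Suppose here that at least one of the two means is finite and, as in \cite{CDLO}, that the lengths of rises and descents are not both deterministic. Set
\begin{equation}
\mathbf d_S:=\frac{\Theta_\ttu(\infty)-\Theta_\ttd(\infty)}{\Theta_\ttu(\infty)+\Theta_\ttd(\infty)},
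\end{equation}
read as $1$ if $\Theta_\ttu(\infty)=\infty$ and as $-1$ if $\Theta_\ttd(\infty)=\infty$. The next statement is \cite[Proposition 3.1]{CDLO}. It is not used in Section \ref{undefined}.

\begin{prop}[null drift criterion]\label{drift}
Almost surely $S_t/t\to\mathbf d_S$. The walk is recurrent if $\mathbf d_S=0$, and otherwise transient in the direction of $\mathbf d_S$.
\end{prop}

\begin{proof}[Proof of Proposition \ref{drift}]
The SLLN gives $R_n/D_n\to\Theta_\ttu(\infty)/\Theta_\ttd(\infty)$. Lemma \ref{speed} and reflection yield $S_t/t\to\mathbf d_S$, which settles the case $\mathbf d_S\neq0$.

If $\mathbf d_S=0$, then $M_n:=R_n-D_n$ is a centred random walk on $\mathbb Z$ with $\PP(M_1<0)>0$. The probability $q$ that $M_k<M_n$ for all $k>n$ does not depend on $n$. Distinct indices $n$ with this property give distinct integers $M_n$. Their proportion in $\{1,\ldots,m\}$ is therefore at most $(1+2\max_{n\leq m}|M_n|)/m$, which tends to $0$ by the SLLN. By bounded convergence, $q=0$. On the other hand,
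\begin{equation*}
q\geq\PP(M_1<0)\,\PP(M_k\leq0\mbox{ for all }k\geq0),
\end{equation*}
so the last probability vanishes. Applying this after each time $n$, we see that almost surely $M$ has no maximum. Being integer-valued, it is unbounded above, and so is $S$. By reflection, $S$ is also unbounded below.
\end{proof}

\subsection{Undefined drift case}\label{undefined}

From now on, $\Theta_\ttu(\infty)=\Theta_\ttd(\infty)=\infty$. The theorem rests on the following two lemmas, which are proved at the end of this part.

\begin{lem}[divergent series]\label{div}
If $J_{\ttu\mid\ttd}=\infty$, then $\limsup_n\tau_n^\ttu/D_n=\infty$ almost surely.
\end{lem}

\begin{lem}[convergent series]\label{conv}
If $J_{\ttu\mid\ttd}<\infty$, then $R_n/D_n\to0$ almost surely.
\end{lem}

\begin{theo}[recurrence criterion and extreme speeds]\label{main}
Almost surely,
\begin{equation}\label{limits}
\limsup_{t\to\infty}\frac{S_t}{t}=
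\begin{cases}
\phantom{-}1&\mbox{if }J_{\ttu\mid\ttd}=\infty,\\
-1&\mbox{if }J_{\ttu\mid\ttd}<\infty,
\end{cases}
\qquad\mbox{and}\qquad
\liminf_{t\to\infty}\frac{S_t}{t}=
\begin{cases}
-1&\mbox{if }J_{\ttd\mid\ttu}=\infty,\\
\phantom{-}1&\mbox{if }J_{\ttd\mid\ttu}<\infty.
\end{cases}
\end{equation}
The two series cannot both be finite, and
\begin{enumerate}
\item[1)] $S$ is recurrent if and only if $J_{\ttu\mid\ttd}=J_{\ttd\mid\ttu}=\infty$;
\item[2)] $S$ is transient to $+\infty$ if and only if $J_{\ttu\mid\ttd}=\infty$ and $J_{\ttd\mid\ttu}<\infty$;
\item[3)] $S$ is transient to $-\infty$ if and only if $J_{\ttu\mid\ttd}<\infty$ and $J_{\ttd\mid\ttu}=\infty$.
\end{enumerate}
All of this remains true with $K$ in place of $J$. More precisely,
\begin{equation}\label{JK}
1+K_{\ell_1\mid\ell_2}\leq J_{\ell_1\mid\ell_2}\leq1+2K_{\ell_1\mid\ell_2}.
\end{equation}
\end{theo}

\subsubsection*{Example of harmonic transitions}

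{\it As in \cite{CDLO}, let all the $\alpha_n^\ell$ be smaller than one, with $\alpha_n^\ell=\lambda_\ell/n$ for large $n$ and $0<\lambda_\ell<1$. Then $\tail_\ell(n)$ is of order $n^{-\lambda_\ell}$, and the general term of $J_{\ttu\mid\ttd}$ is of order $n^{\lambda_\ttd-\lambda_\ttu-1}$. The walk is recurrent when $\lambda_\ttu=\lambda_\ttd$. Otherwise $S_t/t$ tends to the sign of $\lambda_\ttd-\lambda_\ttu$.}

\begin{proof}[Proof of Theorem \ref{main}]
Since $R_n\geq\tau_n^\ttu$, Lemmas \ref{div} and \ref{conv} show that $\limsup_n R_n/D_n$ is almost surely $\infty$ or $0$, according as $J_{\ttu\mid\ttd}$ is infinite or finite. Lemma \ref{speed} gives the first half of \eqref{limits}, and reflection gives the second.

If both series were finite, the lower limit in \eqref{limits} would exceed the upper one. If both are infinite, $S$ is unbounded above and below, hence recurrent. If only $J_{\ttd\mid\ttu}$ is finite then $S_t/t\to1$, and if only $J_{\ttu\mid\ttd}$ is finite then $S_t/t\to-1$. These three cases are exhaustive and their conclusions exclude one another, which proves the three equivalences.

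For \eqref{JK}, take $(\ell_1,\ell_2)=(\ttu,\ttd)$, the other case being identical, and let $g(n):=n/\Theta_\ttd(n)$. Then $g(1)=1$ and, for $n\geq2$,
\begin{equation*}
g(n)-g(n-1)=\left(1-\frac{n\tail_\ttd(n)}{\Theta_\ttd(n)}\right)\frac1{\Theta_\ttd(n-1)},
\end{equation*}
which is non-negative because $\tail_\ttd$ is non-increasing. By Tonelli's theorem,
\begin{equation*}
J_{\ttu\mid\ttd}=\E[g(\tau_1^\ttu)]=1+\sum_{n=2}^\infty\left(1-\frac{n\tail_\ttd(n)}{\Theta_\ttd(n)}\right)\frac{\tail_\ttu(n)}{\Theta_\ttd(n-1)}.
\end{equation*}
The term $n=1$ of \eqref{defK} is zero, and $\Theta_\ttd(n-1)\leq\Theta_\ttd(n)\leq2\Theta_\ttd(n-1)$ for $n\geq2$. This gives \eqref{JK}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{div}]
Fix an integer $c\geq1$ and consider the events
\begin{equation*}
E_n:=\{\tau_n^\ttu>cD_n\}\quad(n\geq1)
\qquad\mbox{and}\qquad
F_n:=\{\tau_k^\ttu\leq c(D_k-D_n)\mbox{ for all }k>n\}\quad(n\geq0).
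\end{equation*}
Rises and descents are independent, so \eqref{defH} and Lemma \ref{wald} give
\begin{equation*}
\sum_{n=1}^\infty\PP(E_n)=\E[H(\tau_1^\ttu/c)]-1=\infty.
\end{equation*}
The event $F_n$ is the event $F_0$ for the runs of index larger than $n$. It is therefore independent of $E_n$, and $\PP(F_n)=\PP(F_0)$. Moreover $F_n$ excludes every $E_k$ with $k>n$, so the events $E_n\cap F_n$ are pairwise disjoint. Hence
\begin{equation}
1\geq\sum_{n=1}^\infty\PP(E_n\cap F_n)=\sum_{n=1}^\infty\PP(E_n)\,\PP(F_0),
\end{equation}
which forces $\PP(F_0)=0$. In other words, $\sup_{k\geq1}\tau_k^\ttu/D_k>c$ almost surely. As $c$ is arbitrary, this supremum is almost surely infinite. Each term being finite, the upper limit is infinite too.
\end{proof}

\begin{proof}[Proof of Lemma \ref{conv}]
Fix an integer $c\geq1$. By Lemma \ref{wald}, $H(c\tau_1^\ttu)$ is integrable. Since $H(0)=0$, we can choose $L$ so large that the variables
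\begin{equation*}
x_k:=c\,\tau_k^\ttu\,\ind_{\{\tau_k^\ttu>L\}}\qquad\mbox{satisfy}\qquad\E[H(x_1)]<1.
\end{equation*}
Cut the sequence of descents into consecutive blocks, the $k$th being just large enough to cover $x_k$ (it is empty when $x_k=0$). That is, set
\begin{equation*}
\sigma_0:=0\quad\mbox{and}\quad\sigma_k:=\min\{n\geq\sigma_{k-1}:D_n-D_{\sigma_{k-1}}\geq x_k\}.
\end{equation*}
Conditionally on the rises, the $x_k$ are constants and each $\sigma_k$ is a bounded stopping time of the random walk $D$. By the strong Markov property, the sizes $\sigma_k-\sigma_{k-1}$ are then independent, and the $k$th has the law of $N(x)$ at $x=x_k$. Averaging over the \emph{i.i.d.}\ sequence $(x_k)$, we find that the sizes are \emph{i.i.d.}, with mean $\E[H(x_1)]<1$.

By the SLLN, almost surely $\sigma_n\leq n$ for all large $n$. For such $n$,
\begin{equation}
R_n\leq Ln+\frac{x_1+\cdots+x_n}{c}\leq Ln+\frac{D_{\sigma_n}}{c}\leq Ln+\frac{D_n}{c}.
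\end{equation}
Since $\Theta_\ttd(\infty)=\infty$, the SLLN also gives $n/D_n\to0$. Thus $\limsup_n R_n/D_n\leq1/c$ almost surely, and $c$ is arbitrary.
\end{proof}

\end{document}
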